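\documentclass[11pt]{amsart}
\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[all]{xy}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fb}{\overline{F}}
\newcommand{\Kb}{\overline{K}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\cor}{cor}
\DeclareMathOperator{\infl}{inf}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\GL}{GL}

\begin{document}
\title[Negligible classes over an arbitrary field]{Negligible classes of degree two and three over an arbitrary field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the degree two case of Serre's problem on negligible cohomology classes, for every finite group, every finite module and every base field $F$. Equivalently, we decide for which group extensions with abelian kernel the embedding problem is solvable over all fields containing $F$. So far this was known for trivial modules, and for fields with sufficiently many roots of unity. The answer is purely group theoretic when $F=\Q$, and also for any $F$ when the kernel has odd order or prime exponent. We also determine the negligible classes in $H^3(G,\Z/p)$, for odd $p$, over every field.
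\end{abstract}

\maketitle

\section{Introduction}
A basic question in Galois theory associated to an extension of finite groups
\[\xymatrix{0 \ar[r] & A \ar[r] & E \ar[r] & G \ar[r] & 1}\]
with abelian kernel is whether a continuous homomorphism $\varphi:\Gamma_K\to G$, defined on the absolute Galois group of a field $K$, can be lifted to $E$. If $\alpha\in H^2(G,A)$ is the class of the extension, a lift exists precisely when $\varphi^*\alpha=0$. Following Serre \cite[\S 26]{serre}, a class $\alpha\in H^n(G,A)$ is called \emph{negligible over $F$} if $\varphi^*\alpha=0$ for all fields $K\supseteq F$ and all $\varphi$. Serre's problem is to determine these classes. The case $F=\Q$ is of particular interest, since a class that is negligible over $\Q$ is negligible over every field (see \cite{gm22}). In degree two, such classes correspond to the universally solvable embedding problems studied by Lur'e \cite{lure}.

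Gherman and Merkurjev \cite{gm22} solved the problem in degree two when $G$ acts trivially on $A$. Merkurjev and Scavia \cite[Theorem 1.3]{ms} solved it for arbitrary actions, provided that $F$ contains a primitive root of unity of order $e(A)e(G)$, where $e$ denotes the exponent. They showed that the negligible classes are then generated by the elements
\[\cor_{G_a}^G(a\cup\delta\chi),\qquad a\in A,\quad \chi\in \Hom(G_a,\Q/\Z),\]
where $G_a$ is the stabilizer of $a$ and $\delta$ is the Bockstein map. To our knowledge the general case has remained open; see the introductions of \cite{cggl} and \cite{gmoss} for recent accounts. In degree three, the negligible classes with coefficients in $\Q/\Z$ over an algebraically closed field were described by Peyre \cite{peyre99,peyre08}, following Saltman \cite{saltman}. Elementary abelian groups with coefficients in $\Z/p$ are treated in all degrees in \cite{gm24}.

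Here we remove all hypotheses in degree two (theorem \ref{thm_main}). The generators now lie in $H^2(G\times\Gamma_F,A)$, and a combination of them yields a negligible class only when its arithmetic components cancel. We make this condition explicit. For instance, if $pA=0$, the classes that are negligible over $\Q$ are exactly the sums
\[\sum_{a}\cor_{G_a}^G(a\cup\delta x_a),\quad x_a\in\Hom(G_a,\Z/p),\qquad\mbox{with}\qquad \sum_{a}\cor_{G_a}^G(a\cup x_a)=0 \ \mbox{ in } H^1(G,A).\]
For a $p$-primary module with $p$ odd, the answer depends on $F$ only through the number of $p$-power roots of unity in $F(\mu_p)$, as long as the characteristic is not $p$. We prove the same for $H^3(G,\Z/p)$, again by giving explicit generators (theorem \ref{thm_three}). The idea of computing the transgression of the generic extension by means of divisors comes from \cite{ms}. The use of weight two motivic cohomology and Chern classes in degree three comes from \cite{peyre99}.

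We do not solve Serre's problem in degree three for general modules or for $p=2$, nor in higher degrees. In degree two, there is one case in which our description still involves the Galois cohomology of $F$: that of $2$-primary modules of exponent at least $4$, over fields that are not formally real and whose $2$-adic cyclotomic character takes the value $-1$. An example will show that this cannot be avoided.

We first reduce the problem to a single field (section \ref{generic}) and collect what we need about direct products (section \ref{products}). After this we construct all negligible classes of degree two (section \ref{construction}). In section \ref{cyclotomic} the absolute Galois group is replaced by the image of the cyclotomic character, and in section \ref{exponent} we obtain a closed formula for modules of prime exponent. Degree three is the subject of section \ref{three}. The last two sections work out the results for cyclic groups (section \ref{cyclic}) and for an extension involving the quaternion group (section \ref{quaternion}).

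\section{The generic extension}\label{generic}

Throughout, $G$ is a finite group, $A$ is a finite $G$-module and $F$ is a field with separable closure $\Fb$. We write $\Gamma=\Gamma_F$ and $\Pi=G\times\Gamma$, and we let $\Gamma$ act trivially on $A$. The cohomology of profinite groups is continuous cohomology.

Choose a faithful representation $V$ of $G$ over $F$ and set
\[K=F(V)^G,\qquad L=\Fb(V).\]
Then $L/K$ is a Galois extension with group $\Pi$, so there are inflation maps
\[\xymatrix{H^n(G,A) \ar[r] & H^n(\Pi,A) \ar[r] & H^n(K,A).}\]
The following lemma is well known (see \cite{gm22,ms}).

\begin{lemma}\label{lem_generic}
A class $\alpha\in H^n(G,A)$ is negligible over $F$ if and only if its image in $H^n(K,A)$ is zero.
\end{lemma}
\begin{proof}
The condition is clearly necessary. If it holds, $\alpha$ vanishes in the \'etale cohomology of $U/G$ for some dense invariant open subset $U\subseteq V$ on which $G$ acts freely. Take a $G$-torsor over an infinite field $K'\supseteq F$. The twist of $V$ by this torsor is a vector space, so the twist of $U$ has a $K'$-point. The torsor is therefore a fibre of $U\to U/G$, and $\alpha$ vanishes on it. A finite field $K'$ can be replaced by $K'((t))$, since $\Gamma_{K'((t))}\to\Gamma_{K'}$ has a section.
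\end{proof}

It suffices to study $p$-primary modules. If $F$ has characteristic $p$, then $K$ has cohomological $p$-dimension at most one, and all classes of degree at least two are negligible. From now on, we assume that the characteristic of $F$ does not divide $|A|$.

If $G$ is replaced by a Sylow $p$-subgroup, or $F$ by $F(\mu_p)$, then $K$ is replaced by an extension of degree prime to $p$. This gives the next lemma.

\begin{lemma}\label{lem_reduction}
Let $A$ be $p$-primary. Whether a class is negligible is affected neither by restricting it to a Sylow $p$-subgroup, nor by replacing $F$ with $F(\mu_p)$.
\end{lemma}

We define $s=s(F)\in\{1,2,\dots,\infty\}$ by letting $p^s$ be the number of $p$-power roots of unity in $F(\mu_p)$. Note that $s(\Q)=1$ for all primes $p$.

\section{Direct products and Kummer classes}\label{products}

Let $H^2(G\times\Gamma,A)_1$ be the kernel of the restriction map to $G$. We use part of the seven-term exact sequence for the normal subgroup $G$ of $G\times\Gamma$, in the form given by Dekimpe, Hartl and Wauters \cite{dhw}. In the next lemma, $\Gamma$ can be any profinite group.

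\begin{lemma}\label{lem_seven}
There is an exact sequence, natural in $\Gamma$,
\[\xymatrix{0 \ar[r] & H^2(\Gamma,A^G) \ar[r]^-{\infl} & H^2(G\times\Gamma,A)_1 \ar[r]^-{\rho} & \Hom(\Gamma,H^1(G,A)).}\]
If $nA=0$, $\kappa\in\Hom(\Gamma,\Z/n)$ and $y\in H^1(G,A)$, then $\rho(\kappa\cup y)$ is the map $\gamma\mapsto\kappa(\gamma)y$.
\end{lemma}
\begin{proof}
By passing to the limit, we may assume that $\Gamma$ is finite. Every class in $H^1(G,A)$ extends to $G\times\Gamma$, so the transgression $H^1(G,A)\to H^2(\Gamma,A^G)$ vanishes, and the seven-term sequence gives the first statement. By \cite[section 10.3]{dhw}, if a cocycle $f$ vanishes on $G\times G$, then $\rho[f]$ sends $\gamma$ to the class of $g\mapsto f(\gamma,g)-f(g,\gamma)$. For the standard cocycle of $\kappa\cup y$ we have $f(\gamma,g)=\kappa(\gamma)y(g)$ and $f(g,\gamma)=0$.
\end{proof}

\begin{corollary}\label{cor_kernel}
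Let $\Gamma\to\Delta$ be a surjection of profinite groups. The kernel of the inflation $H^2(G\times\Delta,A)\to H^2(G\times\Gamma,A)$ is the image of the kernel of $H^2(\Delta,A^G)\to H^2(\Gamma,A^G)$.
\end{corollary}
\begin{proof}
An element of the first kernel restricts to zero on $G$. It is killed by $\rho$, since $\Hom(\Delta,H^1(G,A))$ injects into $\Hom(\Gamma,H^1(G,A))$. Now apply lemma \ref{lem_seven} to both groups.
\end{proof}

Let $\Gamma=\Gamma_F$ again. Suppose that $F$ contains a primitive $p^t$-th root of unity $\zeta$, and take $1\le n\le t$. We identify $\mu_{p^n}$ with $\Z/p^n$ by means of $\omega=\zeta^{p^{t-n}}$, and write $\kappa\in\Hom(\Gamma,\Z/p^n)$ for the Kummer class of $\zeta$. For a finite group $H$ and $x\in\Hom(H,\Z/p^t)$, let $\delta x\in H^2(H,\Z)$ be the image of $x$ under the connecting map of $0\to\Z\to\Z\to\Z/p^t\to0$.

\begin{lemma}\label{lem_kummer}
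The connecting map $\partial:H^1(H\times\Gamma,\Fb^*)\to H^2(H\times\Gamma,\Z/p^n)$ of the Kummer sequence sends the character $\zeta^x$ to $\delta x+\kappa\cup x$.
\end{lemma}
\begin{proof}
Choose $\eta$ with $\eta^{p^n}=\zeta$, and a set-theoretic lift $\tilde x:H\to\Z$ of $x$. The coboundary of the cochain $(h,\gamma)\mapsto\eta^{\tilde x(h)}$, evaluated in $\big((h,\gamma),(h',\gamma')\big)$, equals
\[\big(\gamma(\eta)/\eta\big)^{\tilde x(h')}\ \eta^{\tilde x(h)+\tilde x(h')-\tilde x(hh')}.\]
Since $\gamma(\eta)/\eta=\omega^{\kappa(\gamma)}$ and $\eta^{p^t}=\omega$, the result follows.
\end{proof}

\section{Construction of the negligible classes of degree two}\label{construction}

Let $m$ be the exponent of $A$, and consider the $\Pi$-module $A'=\Hom(\mu_m,A)$. For $a\in A'$, we denote the stabilizer of $a$ by $\Pi_a$, and we set $G_a=\Pi_a\cap G$. The map $a:\mu_m\to A$ is $\Pi_a$-equivariant, so we can form the composition
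\[\xymatrix{\nu_a:H^1(\Pi_a,\Fb^*) \ar[r]^-{\partial} & H^2(\Pi_a,\mu_m) \ar[r]^-{a_*} & H^2(\Pi_a,A) \ar[r]^-{\cor} & H^2(\Pi,A).}\]
As $\Pi_a/G_a$ is an open subgroup of $\Gamma$, Hilbert's Theorem 90 shows that restriction embeds $H^1(\Pi_a,\Fb^*)$ in the finite group $\Hom(G_a,\Fb^*)$. Define
\[\mathcal N_F=\sum_{a\in A'}\mbox{Im}\,\nu_a\ \subseteq\ H^2(\Pi,A).\]
It is enough to take one $a$ from each orbit. We will show that this finite group is the kernel of $H^2(\Pi,A)\to H^2(K,A)$.

Let $R=\Z[A']$ be the permutation lattice on the $\Pi$-set $A'$, and set $B=R\otimes\mu_m$. Evaluation gives a $\Pi$-map $e:B\to A$. By Shapiro's lemma, $\mathcal N_F$ is the image of
\begin{equation}\label{eq_shapiro}
\xymatrix{H^1(\Pi,R\otimes\Fb^*) \ar[r]^-{\partial} & H^2(\Pi,B) \ar[r]^-{e_*} & H^2(\Pi,A).}
\end{equation}
We also need the module $D=L^*/\Fb^*$. It is free abelian on the prime divisors of $V_{\Fb}$, and $\Pi$ permutes this basis with finite orbits.

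\begin{lemma}\label{lem_perm}
The kernel of $H^2(\Pi,B)\to H^2(K,B)$ is the image of $H^1(\Pi,R\otimes\Fb^*)$ under $\partial$.
\end{lemma}
\begin{proof}
The Kummer sequences give a commutative diagram with exact rows
\[\xymatrix{H^1(\Pi,R\otimes\Fb^*) \ar[r]^-{\partial} \ar[d] & H^2(\Pi,B) \ar[r] \ar[d] & H^2(\Pi,R\otimes\Fb^*) \ar[d]\\
H^1(K,R\otimes\Kb^*) \ar[r] & H^2(K,B) \ar[r] & H^2(K,R\otimes\Kb^*).}\]
The lower left group is zero, by Shapiro's lemma and Hilbert 90. So we only have to show that the right-hand map is injective. It factors through $H^2(\Pi,R\otimes L^*)$. The first factor is injective because $H^1(\Pi,R\otimes D)=0$, the lattice $R\otimes D$ being a permutation lattice. The second one is injective because $H^1(L,R\otimes\Kb^*)=0$.
\end{proof}

\begin{lemma}\label{lem_onto}
The map $e_*:H^1(L,B)^\Pi\to H^1(L,A)^\Pi$ is surjective.
\end{lemma}
\begin{proof}
The group $\Fb^*$ is $m$-divisible, so Kummer theory gives $H^1(L,A)=A'\otimes L^*=A'\otimes D$. In the same way, $H^1(L,B)=(R/mR)\otimes D$. For any $\Pi$-module $M$ we have $(M\otimes D)^\Pi=\bigoplus_f M^{\Pi_f}$, where $f$ runs over representatives of the orbits of prime divisors and $\Pi_f$ is the stabilizer. An element of $A'$ that is fixed by $\Pi_f$ is the image of the corresponding basis element of $R$, which is also fixed by $\Pi_f$.
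\end{proof}

\begin{theorem}\label{thm_main}
A class $\alpha\in H^2(G,A)$ is negligible over $F$ if and only if its inflation to $\Pi$ belongs to $\mathcal N_F$.
\end{theorem}
\begin{proof}
Consider the exact sequence
\[\xymatrix{H^1(L,A)^\Pi \ar[r]^-{\tr} & H^2(\Pi,A) \ar[r]^-{\infl} & H^2(K,A)}\]
and its analogue for $B$. By lemma \ref{lem_onto} and the naturality of the transgression, $e_*$ maps the kernel of the inflation for $B$ onto the kernel of the inflation for $A$. By lemma \ref{lem_perm} and (\ref{eq_shapiro}), the latter kernel is $\mathcal N_F$. We conclude using lemma \ref{lem_generic}.
\end{proof}

\begin{remark}
If $F$ contains a primitive root of unity of order $e(A)e(G)$, then $A'\cong A$ and $\Pi_a=G_a\times\Gamma$. Moreover, every $\partial\chi$ is inflated from $G_a$, since $\chi$ has a set-theoretic $m$-th root with values in $F^*$. Theorem \ref{thm_main} then specializes to \cite[Theorem 1.3]{ms}.
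\end{remark}

\section{A cyclotomic point of view}\label{cyclotomic}

We want to eliminate $\Gamma$ from the criterion. Let $A$ be $p$-primary, write $\mu$ for the group of all $p$-power roots of unity in $\Fb$, and let $\Delta\subseteq\Z_p^*$ be the image of the $p$-adic cyclotomic character of $F$. We distinguish two cases:
\begin{itemize}
\item[(i)] $p$ is odd, or $p=2$ and $-1\notin\Delta$;
\item[(ii)] $p=2$ and $F$ is formally real.
\end{itemize}
In case (i), $\Delta$ has no $p$-torsion, so its cohomological $p$-dimension is at most one. In case (ii), a real closure of $F$ provides an involution $c\in\Gamma$ with image $-1$. Then $\Delta=\{\pm1\}\times\Delta_1$, where $\Delta_1=\Delta\cap(1+4\Z_2)$ is trivial or isomorphic to $\Z_2$.

The group $\Theta=G\times\Delta$ acts on $A'$ and on $\mu$. Let $\Theta_a$ be the stabilizer of $a\in A'$, and set
\[\mathcal N(\Delta)=\sum_{a\in A'}\cor_{\Theta_a}^{\Theta}\,a_*\,\partial H^1(\Theta_a,\mu)\ \subseteq\ H^2(\Theta,A),\]
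where $\partial$ is the connecting map of $1\to\mu_m\to\mu\to\mu\to1$. This group only depends on $G$, $A$ and $\Delta$.

\begin{lemma}\label{lem_brauer}
Let $\Delta'$ be an open subgroup of $\Delta$, with preimage $\Gamma'\subseteq\Gamma$. In cases \textup{(i)} and \textup{(ii)}, the map $H^2(\Delta',\mu)\to H^2(\Gamma',\Fb^*)$ is injective.
\end{lemma}
\begin{proof}
The source vanishes unless $p=2$ and $-1\in\Delta'$. In that case $c\in\Gamma'$ and $\Delta'=\{\pm1\}\times\Delta'_1$, with $\Delta_1'=\Delta'\cap\Delta_1$. Since $\mu$ is divisible, $H^j(\Delta'_1,\mu)=0$ for $j>0$. Therefore
\[H^2(\Delta',\mu)=H^2(\{\pm1\},\mu^{\Delta'_1})=\mu_2.\]
Restriction to $\langle c\rangle$ maps this group isomorphically onto $H^2(\langle c\rangle,\Fb^*)$, the Brauer group of the real closure.
\end{proof}

\begin{lemma}\label{lem_descent}
In cases \textup{(i)} and \textup{(ii)}, inflation maps $\mathcal N(\Delta)$ onto $\mathcal N_F$.
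\end{lemma}
\begin{proof}
The group $\Pi_a$ is the preimage of $\Theta_a$, so inflation commutes with the corestrictions. It remains to show that each $p$-primary element $u\in H^1(\Pi_a,\Fb^*)$ comes from $H^1(\Theta_a,\mu)$. Set $\Delta'=\Theta_a/G_a$ and $\Gamma'=\Pi_a/G_a$. The restriction of $u$ to $G_a$ is an element $\chi\in\Hom(G_a,\mu)^{\Delta'}$. Its transgression in $H^2(\Delta',\mu)$ maps to zero in $H^2(\Gamma',\Fb^*)$, so it is zero by lemma \ref{lem_brauer}. Hence $\chi$ extends to a class in $H^1(\Theta_a,\mu)$. The image of this class is $u$, since restriction to $G_a$ is injective on $H^1(\Pi_a,\Fb^*)$.
\end{proof}

In case (ii), if $\Delta$ is infinite, let $\varepsilon,\psi:\Delta\to\Z/2$ be the characters with kernels $\Delta_1$ and $\{\pm1\}\times\Delta_1^2$, and define
\[\mathcal Z(\Delta)=\{b_*(\psi\cup\varepsilon)\ |\ b\in\Hom(\Z/2,A^G)\}\ \subseteq\ H^2(\Theta,A).\]
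If $\Delta$ is finite, or in case (i), set $\mathcal Z(\Delta)=0$.

\begin{lemma}\label{lem_inflation}
In cases \textup{(i)} and \textup{(ii)}, the kernel of $H^2(\Theta,A)\to H^2(\Pi,A)$ is $\mathcal Z(\Delta)$.
\end{lemma}
\begin{proof}
By corollary \ref{cor_kernel}, we have to compute the kernel of $H^2(\Delta,A^G)\to H^2(\Gamma,A^G)$. In case (i) the source is zero. In case (ii), restricting to $\langle c\rangle$ shows that an element of the kernel vanishes on $\{\pm1\}$. This finishes the proof for finite $\Delta$.

For infinite $\Delta$, apply lemma \ref{lem_seven} to $\{\pm1\}\times\Delta_1$. As $H^2(\Delta_1,A^G)=0$, the classes that vanish on $\{\pm1\}$ are exactly the $b_*(\psi\cup\varepsilon)$. So we need to show that $\psi\cup\varepsilon$ vanishes on $\Gamma$. Let $\zeta$ generate $\mu^{\Delta_1}$, so that $\zeta\in F(\sqrt{-1})$. The character $\varepsilon$ defines the field $F(\sqrt{-1})$, and $\psi$ defines $F(\sqrt d)$, where
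\[d=\big(\sqrt\zeta+1/\sqrt\zeta\,\big)^2=(1+\zeta)(1+\zeta^{-1}).\]
Since $d$ is a norm from $F(\sqrt{-1})$, the symbol $(d,-1)$ is trivial.
\end{proof}

Combining these lemmas with theorem \ref{thm_main}, we obtain the following result.

\begin{theorem}\label{thm_cyclotomic}
In cases \textup{(i)} and \textup{(ii)}, a class $\alpha\in H^2(G,A)$ is negligible over $F$ if and only if its inflation to $G\times\Delta$ belongs to $\mathcal N(\Delta)+\mathcal Z(\Delta)$.
\end{theorem}

The field $\Q$ is covered for every $p$, with $\Delta=\Z_p^*$. Thus the theorem characterizes, in purely group theoretic terms, the extensions with abelian kernel whose embedding problem is solvable over all fields.

\begin{corollary}\label{cor_s}
For odd $p$, the negligible classes in $H^2(G,A)$ depend on $F$ only through $s(F)$. In particular, if $\ell\ne p$ is a prime with $\ell^{p-1}\not\equiv1\pmod{p^2}$, a class is negligible over $\Q$ if and only if it is negligible over $\F_\ell$.
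\end{corollary}
\begin{proof}
By lemma \ref{lem_reduction} we can replace $F$ by $F(\mu_p)$. Then $\Delta=1+p^s\Z_p$, to be read as the trivial group if $s=\infty$.
\end{proof}

\section{Modules of prime exponent}\label{exponent}

Suppose that $pA=0$. In this situation we can give a closed formula for every $p$ and every $F$. Set $t=s(F)$ if this number is finite. Otherwise, choose any $t$ with $p^t>e(G)$. For $x\in\Hom(G_a,\Z/p^t)$, we write $\overline x$ for its reduction modulo $p$.

\begin{theorem}\label{thm_exponent}
A class $\alpha\in H^2(G,A)$ is negligible over $F$ if and only if there are homomorphisms $x_a:G_a\to\Z/p^t$, for $a\in A$, such that
\[\alpha=\sum_{a}\cor_{G_a}^G(a\cup\delta x_a)\qquad\mbox{and}\qquad\sum_{a}\cor_{G_a}^G(a\cup\overline x_a)=0\ \mbox{ in }H^1(G,A).\]
\end{theorem}
\begin{proof}
We may assume that $\mu_p\subset F$. Choose a primitive $p^t$-th root of unity $\zeta\in F$, and identify $\mu_p$ with $\Z/p$ as in section \ref{products}. Then $A'=A$, $\Pi_a=G_a\times\Gamma$ and $H^1(\Pi_a,\Fb^*)=\Hom(G_a,F^*)$. The $p$-primary part of this group consists of the characters $\zeta^x$, with $x\in\Hom(G_a,\Z/p^t)$. By lemma \ref{lem_kummer} and the projection formula, $\mathcal N_F$ consists of the elements
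\[\infl\Big(\sum_a\cor_{G_a}^G(a\cup\delta x_a)\Big)+\kappa\cup y,\qquad y=\sum_a\cor_{G_a}^G(a\cup\overline x_a).\]
Restricting to $G$, we see that such an element equals $\infl(\alpha)$ if and only if $\alpha$ is the first sum and $\kappa\cup y=0$.

If $s$ is finite, $\zeta$ is not a $p$-th power in $F$, so $\kappa\neq0$. Lemma \ref{lem_seven} then shows that $\kappa\cup y=0$ if and only if $y=0$. If $s=\infty$, all $\overline x_a$ vanish by the choice of $t$, so $y=0$ automatically. Now apply theorem \ref{thm_main}.
\end{proof}

For $F=\Q$ we have $t=1$, and we find the formula of the introduction.

\section{Degree three}\label{three}

In this section $p$ is odd, and all coefficient modules are trivial $G$-modules. Write $C_r=p^{-r}\Z/\Z\subseteq\Q_p/\Z_p$, with $C_\infty=\Q_p/\Z_p$, and let $s=s(F)$. If $U\le G$ and $\chi\in\Hom(U,\Q_p/\Z_p)$ has order $p^j$, set
\[\chi^{(s)}=p^{\max(j-s,\,0)}\chi\in\Hom(U,C_s).\]
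Define $\mathcal T_s(G)\subseteq H^3(G,C_s)$ as the subgroup generated by all elements
\[\cor_U^G\big(\chi^{(s)}\cup\delta\chi\big),\]
where $\delta\chi\in H^2(U,\Z)$ is the Bockstein of $\chi$. We will show that this group detects the negligible classes.

The groups $\mathcal T_s$ are stable under corestriction. By the double coset formula they are also stable under restriction. So a class lies in $\mathcal T_s(G)$ if and only if its restriction to a Sylow $p$-subgroup $P$ lies in $\mathcal T_s(P)$. In view of lemma \ref{lem_reduction}, we assume in the lemmas below that $G$ is a $p$-group and $\mu_p\subset F$.

Choose $V$ in such a way that $G$ acts freely on an open subset $V^\circ$ whose complement has codimension at least $3$, and set $X=V^\circ/G$. Let $W=\Q_p/\Z_p(2)$. In degrees at most four, the \'etale cohomology of $X$ with coefficients in $W$ or $\mu_{p^n}$ is the cohomology of $\Pi$. We fix a generator of $\Z_p(1)$. It identifies $W$ with $\Q_p/\Z_p$ as a group, and $W^\Gamma$ with $C_s$.

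\begin{lemma}\label{lem_iota}
The map $\iota:H^3(G,C_s)\to H^3(\Pi,W)$ is injective.
\end{lemma}
\begin{proof}
The group $\Delta=1+p^s\Z_p$ is trivial or isomorphic to $\Z_p$, so $\Gamma\to\Delta$ has a section. We have $H^j(\Delta,W)=0$ for $j>0$. Hence the composition of $\iota$ with the restriction to $G\times\Delta$ is an isomorphism.
\end{proof}

We use the following theorem of Kahn \cite[Theorem 1.1]{kahn} on \'etale motivic cohomology, in which all groups are localized at $p$. For a smooth variety $X$ with function field $K$, one has $H^3(X,\Z(2))=H^1_{\rm Zar}(X,\mathcal K_2)$, and the sequence
\[\xymatrix{0 \ar[r] & \CH^2(X) \ar[r] & H^4(X,\Z(2)) \ar[r] & H^4(K,\Z(2))=H^3(K,W)}\]
is exact. Let $b:H^3(X,W)\to H^4(X,\Z(2))$ be the Bockstein map.

\begin{lemma}\label{lem_kahn}
For $X=V^\circ/G$, the map $b$ is injective, and the kernel of $H^3(X,W)\to H^3(K,W)$ is $b^{-1}(\CH^2(X))$.
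\end{lemma}
\begin{proof}
The second statement follows from the exact sequence. The kernel of $b$ is $H^1_{\rm Zar}(X,\mathcal K_2)\otimes\Q_p/\Z_p$. Since $H^1_{\rm Zar}(V^\circ,\mathcal K_2)=H^1_{\rm Zar}(V,\mathcal K_2)=0$, a transfer argument shows that $H^1_{\rm Zar}(X,\mathcal K_2)$ is killed by $|G|$. So the tensor product is zero.
\end{proof}

To find generators of $\CH^2(X)$, we need a lemma about cyclic covers. It is a special case of the computation of Chow groups of cyclic products in \cite{totaro}, and we recall the argument.

\begin{lemma}\label{lem_cover}
Let $\pi:Y'\to Y$ be a $\Z/p$-torsor, with $Y$ smooth and quasi-projective over $F$. Let $\xi\in\CH^1(Y)$ be the first Chern class of a faithful character of $\Z/p$, and let $\mathcal E$ be a vector bundle on $Y'$. Then $c_2(\pi_*\mathcal E)$ is an integral linear combination of $\xi^2$, $\pi_*c_2(\mathcal E)$ and the classes $\pi_*\big(c_1(\mathcal E)\cdot\sigma^*c_1(\mathcal E)\big)$ with $\sigma\in\Z/p$.
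\end{lemma}
\begin{proof}
The bundle $\pi_*\mathcal E$ is associated to a torsor under $\GL_n\wr\Z/p$, so it is enough to show that these classes generate $\CH^2$ of the classifying space of this group. We can compute this group as the $\Z/p$-equivariant Chow group of $Z^p$, where $Z$ is a large Grassmannian. Stratify $Z^p$ by products of Schubert cells. The non-diagonal cells are permuted freely and contribute transfers of elements of $\CH^2(Z^p)$. The diagonal cells have codimension divisible by $p>2$, so only the open one contributes. It is a linear representation of $\Z/p$, and its equivariant $\CH^2$ is generated by $\xi^2$.
\end{proof}

For $U\le G$ and a finite subextension $F'$ of $F(\mu)/F$, write $X_{U,F'}=V^\circ_{F'}/U$. This is a finite \'etale cover of $X$. A representation of $U$ over $F'$ defines a vector bundle on $X_{U,F'}$, which we denote by the same letter.

\begin{lemma}\label{lem_chow}
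The group $\CH^2(X)$, localized at $p$, is generated by the push-forwards of the classes $c_1(\chi)^2\in\CH^2(X_{U,F(\chi)})$, where $U\le G$, $\chi\in\Hom(U,\mu)$, and $F(\chi)$ is the field of values of $\chi$.
\end{lemma}
\begin{proof}
Let $\mathcal S(U,F')$ be the subgroup of $\CH^2(X_{U,F'})$ generated by the push-forwards of products $c_1(\chi)c_1(\chi')$ of characters, for all smaller subgroups and larger fields. Since $p$ is odd, squares suffice. By the projection formula, $\mathcal S(G,F)$ is therefore the subgroup described in the lemma.

We claim that $c_2(\theta)\in\mathcal S(U,F')$ for every representation $\theta$ of $U$ over $F'$. We use induction on $\dim\theta$. By the Whitney formula and the equality $c_1(\theta)=c_1(\det\theta)$, we may assume that $\theta$ is irreducible, of dimension greater than one.

If $\theta$ is induced from a proper subgroup, it is induced from a subgroup of index $p$. If not, Clifford's theorem shows that all normal abelian subgroups of $\theta(U)$ are cyclic. As $p$ is odd, $\theta(U)$ is then cyclic. So $\theta$ is a cyclotomic extension of $F'$ on which $U$ acts by a character, and it arises by restriction of scalars from an extension of $F'$ of degree $p$. In both cases, $\theta=\pi_*\theta'$ for a $\Z/p$-torsor $\pi:X_{U',F''}\to X_{U,F'}$ and a representation $\theta'$ of smaller dimension. The class $\xi$ is $c_1$ of a character of $U$ in the first case, and it is zero in the second. The claim now follows from lemma \ref{lem_cover}.

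By homotopy invariance and localization in equivariant $K$-theory \cite{thomason}, $K_0(X)$ is generated by representations of $G$. Thus $c_2$ maps $K_0(X)$ into $\mathcal S(G,F)$. Finally, $c_2(\mathcal O_Z)=-[Z]$ for every subvariety $Z$ of codimension two \cite[Example 15.3.1]{fulton}.
\end{proof}

\begin{proposition}\label{prop_kernel}
The kernel of $H^3(\Pi,W)\to H^3(K,W)$ is $\iota(\mathcal T_s(G))$.
\end{proposition}
\begin{proof}
Take a non-trivial $\chi\in\Hom(U,\mu)$, of order $p^j$. Set $t=\max(j,s)$ if $s$ is finite, and $t=j$ otherwise. Then $F'=F(\chi)=F(\mu_{p^t})$. Write $\Gamma'=\Gamma_{F'}$ and $\chi=\zeta^x$ with $x\in\Hom(U,\Z/p^t)$. We also regard $\chi$ as the character $x/p^t$ with values in $C_t$.

Up to sign, $c_1(\chi)\in H^2(X_{U,F'},\Z(1))$ is the Bockstein of $\chi\in H^1(U\times\Gamma',\mu_{p^t})$, and its reduction modulo $p^t$ is $\partial\chi$. Hence $c_1(\chi)^2=\pm b(\chi\cup\partial\chi)$. By lemma \ref{lem_kummer} we have $\partial\chi=\delta x+\kappa\cup x$, and $x\cup x=0$ since $p$ is odd. So $\chi\cup\partial\chi$ is inflated from
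\[\chi\cup\delta\chi\in H^3(U,C_t),\qquad C_t\subseteq W^{\Gamma'}.\]
By the projection formula, corestriction from $U\times\Gamma'$ to $U\times\Gamma$ acts on such a class through the norm map $W^{\Gamma'}\to W^{\Gamma}$. This is the identity if $F'=F$. Otherwise $j>s$, and it is multiplication by $\sum_{0\le i<p^{j-s}}q^{2i}$, where $q$ generates $1+p^s\Z_p$. This sum is a unit times $p^{j-s}$. It follows that the push-forward of $c_1(\chi)^2$ to $X$ is a unit times
\[b\,\iota\big(\cor_U^G(\chi^{(s)}\cup\delta\chi)\big).\]
Lemma \ref{lem_chow} now gives $\CH^2(X)=b\,\iota(\mathcal T_s(G))$, and we conclude by lemma \ref{lem_kahn}.
\end{proof}

\begin{theorem}\label{thm_three}
Let $G$ be any finite group, $p$ an odd prime and $F$ a field of characteristic different from $p$. Take an integer $r$ with $1\le r\le s(F)$. A class $\alpha\in H^3(G,C_r)$ is negligible over $F$ if and only if its image in $H^3(G,C_s)$ belongs to $\mathcal T_s(G)$.
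\end{theorem}
\begin{proof}
As explained above, we may assume that $G$ is a $p$-group and $\mu_p\subset F$. Then $C_r=\mu_{p^r}^{\otimes2}$ as a $\Gamma$-module. By the Merkurjev--Suslin theorem \cite{msu}, $H^2(K,W)=K_2(K)\otimes\Q_p/\Z_p$ is divisible, so $H^3(K,C_r)\to H^3(K,W)$ is injective. Hence $\alpha$ is negligible if and only if its image in $H^3(K,W)$ is zero. The theorem follows from proposition \ref{prop_kernel} and lemma \ref{lem_iota}.
\end{proof}

The value $r=1$ is allowed for every field, so we have the following consequence.

\begin{corollary}
For odd $p$, the negligible classes in $H^3(G,\Z/p)$ depend on $F$ only through $s(F)$. Those that are negligible over $\Q$ are generated by the elements $\cor_U^G(\overline x\cup\delta x)$, where $U\le G$, $j\geq1$, $x\in\Hom(U,\Z/p^j)$ and $\overline x$ is the reduction of $x$ modulo $p$.
\end{corollary}

\section{Example: The cyclic groups}\label{cyclic}

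We work out theorem \ref{thm_exponent} for $G=\langle\sigma\rangle$ of order $p^k$, and the indecomposable module
\[A=\F_p[\tau]/(\tau^r),\qquad \tau=\sigma-1,\quad 1\le r<p^k.\]
The corresponding embedding problems are related to those studied by Min\'a\v{c}, Schultz and Swallow \cite{mss}. We have $H^2(G,A)\cong A^G=\tau^{r-1}A$ and $H^1(G,A)\cong A/\tau A$, both of order $p$. We claim that \emph{the non-zero classes in $H^2(G,A)$ are negligible over $F$ if and only if $r>p^{k-s}$.}

Let $a\in A$ generate a submodule of dimension $l\geq 1$. Its stabilizer has index $p^j$, where $j$ is minimal with $p^j\ge l$. Under the identifications above, corestriction from $G_a$ is the norm $\tau^{p^j-1}$ in degree two, and is induced by the identity of $A$ in degree one. For $x\in\Hom(G_a,\Z/p^t)$, this gives the following.
\begin{itemize}
\item The class $\cor(a\cup\delta x)$ is non-zero if and only if $l=p^j$ and $x$ is injective.
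\item The class $\cor(a\cup\overline x)$ is non-zero if and only if $l=r$ and $x$ is surjective.
\end{itemize}

If $s>k$, take $l=1$ and an injective $x$. If $s\le k$ and $r>p^{k-s}$, take $l=p^{k-s}$ and a bijective $x$. In both cases the first class is non-zero and the second one is zero, so all of $H^2(G,A)$ is negligible.

If $r<p^{k-s}$, the first class always vanishes. If $r=p^{k-s}$, only generators $a$ of $A$ contribute to either sum in theorem \ref{thm_exponent}. Their contributions are $\overline x(\sigma^r)\,\tau^{r-1}a\in A^G$ and $\overline x(\sigma^r)\,a\in A/\tau A$. So the first sum is zero as soon as the second one is. This proves the claim. The last case shows that the condition in $H^1(G,A)$ cannot be left out.

\section{The quaternion group}\label{quaternion}

Finally, we show that some hypothesis is necessary in theorem \ref{thm_cyclotomic}. Let $\alpha$ be the class of the extension
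\[\xymatrix{0 \ar[r] & \Z/4 \ar[r] & Q_8 \ar[r] & \Z/2 \ar[r] & 1,}\]
and let $K'$ be a field of characteristic different from $2$. By Witt's criterion \cite{witt}, a pair of quadratic characters of $\Gamma_{K'}$, given by $u,v\in K'^*$, lifts to $Q_8$ if and only if $(u,u)+(u,v)+(v,v)=0$ in $\Br(K')$. This can be rewritten as $(-u,-v)=(-1,-1)$. So the character given by $u$ lifts to $Q_8$ if and only if $K'(\sqrt{-u})$ splits $(-1,-1)$. Taking $u$ transcendental over $F$, we see that $\alpha$ is negligible over $F$ if and only if $(-1,-1)$ splits over $F$.

Thus $\alpha$ is negligible over $\Q(\sqrt{-3})$, where $-1$ is a sum of two squares. It is not negligible over $\Q(\sqrt{-7})$, which embeds in $\Q_2$. Both fields have $\Delta=\Z_2^*$. Outside cases (i) and (ii), the cyclotomic character therefore does not determine the negligible classes, and one has to use theorem \ref{thm_main} itself.

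\end{document}
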